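\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.35in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ind}{ind}

\title[A short proof of covering instability for PSC]{A short proof of covering instability for positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhang found, for $4\le n\le 7$, infinitely many homotopy types of closed non-orientable $n$-manifolds which contain no manifold of positive scalar curvature, although the orientation double covers have positive scalar curvature. We give a short proof of their theorem, valid for every $n\ge 4$.

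The examples come from the zero set of a sum of five cosines, and the obstruction is the mod $2$ index of a Dirac operator on a flat circle bundle. Neither piecewise linear topology nor minimal hypersurfaces are needed.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric of positive scalar curvature (PSC for short) lifts to every covering space. The existence of such a metric need not pass in the other direction, even from the orientation double cover to a non-orientable base. Li and Zhang \cite[Theorem 1.1]{LZ} showed that the homotopy type of the base can be responsible for this failure: they proved the following theorem for $4\le n\le 7$. We give a shorter proof, which also removes the upper bound on $n$.

\begin{theo}\label{theo.main}
Let $n\ge 4$. There is an infinite family of closed smooth non-orientable $n$-manifolds, no two of them homotopy equivalent, in which every member $M$ has the following properties:
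\begin{enumerate}
\item $M$ has a PSC orientation double cover.
\item No closed smooth manifold homotopy equivalent to $M$, including $M$ itself, carries a PSC metric.
\end{enumerate}
\end{theo}

Manifolds without PSC metrics that have PSC finite covers go back to B\'erard Bergery \cite{BB}. Four-dimensional ones are due to LeBrun \cite{LeBrun}, Hanke--Kotschick--Wehrheim \cite{HKW} and Ruberman--Saveliev \cite{RS}. Closer to Theorem \ref{theo.main}, Joachim--Schick \cite[\S\S4--5]{JS} gave a non-orientable version of the minimal hypersurface method, and used it to find a manifold without PSC metrics whose orientation cover has one.

The proof in \cite{LZ} has two parts. The first realizes an example of Alpert--Balitskiy--Guth \cite{ABG}, which builds on Gromov \cite{Gromov}, as a PL manifold, by means of a special triangulation, regular neighborhoods and the uniqueness of smoothings in low dimensions. The second runs the Schoen--Yau descent with equivariant area-minimizing currents. We replace the first part by one Morse function, and the second by a circle bundle and the classical Dirac operator argument.

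\subsection{The construction in brief}
Write $\TT^m=\RR^m/2\pi\ZZ^m$. The basic example is
\[
X=\{x\in\TT^5 : \cos x_1+\dots+\cos x_5=0\}\big/\big(x\sim x+(\pi,\dots,\pi)\big).
\]
The underlying picture is that of \cite{ABG,LZ}: a hypersurface separates two dual $2$-skeleta of $\TT^5$, and a translation exchanges its sides. The equation is the five-variable form of the familiar trigonometric model of the Schwarz P surface. The other examples are obtained by changing the frequency of the cosines and multiplying by tori.

\subsection{Outline of the proof}
The double cover of $X$ bounds a sublevel set with handles of index at most $2$, so it is PSC by surgery, as in \cite{LZ}. The manifold $X$ has a map of odd degree to $\TT^4$ and satisfies $w_2=w_1^2$, and both properties are homotopy invariant. Over any $M^n$ with properties of this kind there is a flat circle bundle $Y$ which is spin, and which is PSC if $M$ is. A regular fiber of $Y\to\TT^n$ is a union of circles. For a suitable spin structure an odd number of them are non-bounding, and this forces twisted harmonic spinors on large covers of $Y$.

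The tools in the last step are not new. Adding $\det TM$ to $TM$ is the standard way to pass from $\mathrm{Pin}^-$ to spin structures; see \cite{ABP} for bordism, and Botvinnik--Rosenberg \cite{BR} for the resulting $KO_{n+1}$-valued obstruction to PSC. The argument on $Y$ is that of Gromov--Lawson \cite{GLspin}, run with the mod $2$ index as in Hitchin \cite{Hitchin}. Apart from textbook topology, we use only the surgery theorem, the Lichnerowicz formula and the Atiyah--Singer theorem, each stated where it is needed.

\section{The construction of $X$}\label{sec.X}

Fix an odd integer $L>0$, and define on $\TT^5$
\[
h(x)=\sum_{i=1}^5\cos(Lx_i),\qquad \tau(x)=x+(\pi,\dots,\pi).
\]
Then $\tau$ is a free involution and $h\circ\tau=-h$. The critical points of $h$ are the points where every $\cos(Lx_i)$ equals $\pm1$, and they are nondegenerate. If exactly $j$ of these cosines equal $+1$, the critical point has index $j$ and value $2j-5$. There are $\binom5j L^5$ such points. In particular $0$ is a regular value, and we set
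\[
W=\{h\le 0\},\qquad \hat X=\partial W=h^{-1}(0),\qquad X=\hat X/\tau .
\]
The critical points in $W$ are exactly those of index $0$, $1$ and $2$.

\begin{lemm}\label{lem.top}
The closed smooth $4$-manifold $X$ is connected and non-orientable, with orientation double cover $\hat X$. It satisfies $w_2(X)=w_1(X)^2$ and $\chi(X)=6L^5$.
\end{lemm}

\begin{proof}
The critical points of $h$ in $\{h>0\}$, and those of $-h$ in $\{h<0\}$, have index at least $3$. So $\TT^5$ is built from $\hat X\times[-1,1]$ by attaching handles of index at least $3$, and $\hat X$ is connected. The map $\tau$ preserves the orientation of $\TT^5$ and exchanges the sides of $\hat X$, so it reverses the orientation of $\hat X$. This proves the first sentence.

Let $\nu$ be the normal line bundle of $X$ in the torus $\TT^5/\tau$. Since $TX\oplus\nu$ is trivial, $w_1(\nu)=w_1(X)$ and $w_2(X)+w_1(X)w_1(\nu)=0$. Finally, $W$ has odd dimension, so $\chi(X)=\frac12\chi(\partial W)=\chi(W)=(1-5+10)L^5$.
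\end{proof}

\begin{lemm}\label{lem.psc}
The manifold $\hat X$ carries a PSC metric.
\end{lemm}

\begin{proof}
Just above the minimum of $h$, the level set is a disjoint union of $4$-spheres. Passing the critical points of index $1$ and $2$ turns it into $\hat X$ by surgeries on spheres of dimension $0$ and $1$, that is, of codimension $4$ and $3$. Surgery of codimension at least $3$ on a closed PSC manifold yields a PSC manifold, by Gromov--Lawson \cite[Theorem A]{GLsurgery} and Schoen--Yau \cite[Corollary 6]{SY79}.
\end{proof}

We say that a map between closed manifolds of the same dimension has \emph{odd degree} if its mod $2$ degree is nonzero.

\begin{lemm}\label{lem.deg}
The formula $f[x]=(x_1-x_5,\dots,x_4-x_5)$ defines a map $f\colon X\to\TT^4$ of odd degree.
\end{lemm}

\begin{proof}
The formula defines a $\tau$-invariant submersion $\TT^5\to\TT^4$, whose fiber over $0$ is the circle $\{(t,\dots,t)\}$. On this circle $h=5\cos(Lt)$ has $2L$ zeros, all simple, so the circle meets $\hat X$ transversally in $2L$ points. Hence $0$ is a regular value of $f$ with $L$ preimages.
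\end{proof}

\section{The mod $2$ index for non-orientable manifolds}\label{sec.index}

The nonexistence statement in Theorem \ref{theo.main} comes from the following obstruction.

\begin{theo}\label{theo.obstruction}
Let $M^n$ be a closed smooth manifold, orientable or not, with $w_2(M)=w_1(M)^2$. If there is a map $f\colon M\to\TT^n$ of odd degree, then $M$ carries no PSC metric.
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo.main} assuming Theorem \ref{theo.obstruction}]
Let $M=X\times\TT^{n-4}$. It is non-orientable, and its orientation double cover $\hat X\times\TT^{n-4}$ is PSC by Lemma \ref{lem.psc}. By Lemmas \ref{lem.top} and \ref{lem.deg}, $M$ satisfies the hypotheses of Theorem \ref{theo.obstruction}.

A homotopy equivalence between closed smooth manifolds preserves the dimension and has odd degree. By Wu's formula \cite[\S11]{MS}, it also preserves the Stiefel--Whitney classes. So Theorem \ref{theo.obstruction} applies to every closed smooth manifold homotopy equivalent to $M$.

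The sum of the Betti numbers of $M$ is at least $\chi(X)=6L^5$. As $L$ runs through the odd positive integers, infinitely many homotopy types therefore occur.
\end{proof}

It remains to prove Theorem \ref{theo.obstruction}. We first trade $M$ for a spin manifold of one dimension more. Let $\hat M$ be the orientation double cover of $M$, with deck transformation $\gamma$. View $S^1$ as the unit circle in $\CC$, and put
\[
Y=(\hat M\times S^1)\big/\big((x,z)\sim(\gamma x,\bar z)\big).
\]
Let $p\colon Y\to M$ be the projection.

\begin{lemm}\label{lem.bundle}
The closed manifold $Y$ has the following properties.
\begin{enumerate}
\item $Y$ is orientable, and it is spin if $w_2(M)=w_1(M)^2$.
\item The map $p^*$ is injective on cohomology.
\item If $M$ carries a PSC metric, so does $Y$.
\end{enumerate}
\end{lemm}

\begin{proof}
Conjugation reverses the circle, so $TY\cong p^*(TM\oplus\det TM)$. Hence $w_1(Y)=0$ and $w_2(Y)=p^*(w_2(M)+w_1(M)^2)$, which gives (1). The fixed point $z=1$ of conjugation defines a section of $p$, which gives (2). For (3), lift the metric to $\hat M$; the product metric on $\hat M\times S^1$ is PSC and descends to $Y$.
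\end{proof}

Let $\omega$ denote the generator of $H^n(\TT^n;\ZZ_2)$. The next proposition is a special case of known index obstructions; see Rosenberg \cite{Rosenberg} and Gromov \cite[\S4.7]{Four}. We prove it directly.

\begin{prop}\label{prop.spin}
Let $Y^{n+1}$ be a closed spin manifold, and let $F\colon Y\to\TT^n$ be a map with $F^*\omega\neq0$ in $H^n(Y;\ZZ_2)$. Then $Y$ carries no PSC metric.
\end{prop}

We recall two standard facts. Let $N$ be a closed Riemannian spin manifold of dimension $1$ mod $8$, with scalar curvature $R$. Let $E\to N$ be a real vector bundle with a metric connection, and let $D_E$ be the Dirac operator on complex spinors twisted by $E$. Put $\ind(N,E)=\dim_\CC\ker D_E \bmod 2$.
\begin{itemize}
\item[(A)] \emph{The Atiyah--Singer theorem} (\cite{AS}; see also \cite[\S II.7, \S III.16]{LM}). We have $\ind(N,E)=\pi^N_![E]$, where $\pi^N_!\colon KO(N)\to KO^{-1}(\mathrm{pt})=\ZZ_2$ is the Gysin map of $N\to\mathrm{pt}$.
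\item[(B)] \emph{The Lichnerowicz formula} (\cite[\S II.8]{LM}). We have $D_E^2=\nabla^*\nabla+\frac14R+\mathcal R^E$, where $\mathcal R^E$ is an endomorphism bounded pointwise by a dimensional constant times the norm of the curvature of $E$.
\end{itemize}
A circle has two spin structures. The Dirac operator has a one-dimensional kernel for the periodic (non-bounding) one, and no kernel for the other. So for a closed spin $1$-manifold $C$, the index $\ind(C,\RR)$ counts the periodic components mod $2$.

\begin{proof}[Proof of Proposition \ref{prop.spin}]
Suppose that $Y$ has a PSC metric. Replacing $(Y,F)$ by $(Y\times\TT^l,F\times\mathrm{id})$, we may assume that $n$ is a positive multiple of $8$. After a homotopy, $F$ is smooth and $0$ is a regular value. The closed $1$-manifold $C=F^{-1}(0)$ has its normal bundle framed by $dF$, so each spin structure on $Y$ induces one on $C$.

The class $[C]\in H_1(Y;\ZZ_2)$ is Poincar\'e dual to $F^*\omega\ne0$, so some $u\in H^1(Y;\ZZ_2)$ has $u([C])=1$. Twisting the spin structure of $Y$ by $u$ switches the spin structure on an odd number of components of $C$. We may therefore choose it so that $\ind(C,\RR)=1$.

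For $k\ge1$, give the finite cover
\[
Y_k=\{(y,t)\in Y\times\TT^n : F(y)=kt\}
\]
of $Y$ the lifted metric and spin structure. Fix a point $s\in S^n$ and a smooth map $c\colon\TT^n\to S^n$ such that $c^{-1}(s)=\{0\}$ and $dc_0$ is an orientation-preserving isomorphism. Define
\[
\phi_k\colon Y_k\to S^n,\qquad \phi_k(y,t)=c(t).
\]
Locally $t=F(y)/k$, so $|d\phi_k|=O(k^{-1})$ uniformly. Moreover, $s$ is a regular value of $\phi_k$, and its preimage is $C\times\{0\}$, with the spin structure chosen above. Let $j\colon C\to Y_k$ be the inclusion.

Since $8$ divides $n$, the Thom class of the point $s$ is an element $b\in KO(S^n)$, the Bott class. Write $b=[E_1]-[E_0]$, and fix metric connections on the real bundles $E_0$ and $E_1$. Thom classes are natural under transverse pullback, so $\phi_k^*b=j_!(1)$. By (A) and the functoriality of Gysin maps,
\[
\ind(Y_k,\phi_k^*E_1)-\ind(Y_k,\phi_k^*E_0)=\pi^{Y_k}_!j_!(1)=\pi^C_!(1)=\ind(C,\RR)=1.
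\]
Thus, for every $k$, one of the two operators $D_{\phi_k^*E_i}$ has a nonzero kernel.

On the other hand, the curvature of $\phi_k^*E_i$ is $O(k^{-2})$, while the scalar curvature of $Y_k$ has a positive lower bound independent of $k$. By (B), both operators are injective for large $k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.obstruction}]
Since $f$ has odd degree, $f^*\omega\ne0$. By Lemma \ref{lem.bundle}, the circle bundle $Y$ is spin and $(f\circ p)^*\omega\neq0$. Proposition \ref{prop.spin} shows that $Y$ has no PSC metric, and then neither does $M$, by Lemma \ref{lem.bundle}(3).
\end{proof}

\begin{rema}
Lemma \ref{lem.bundle} also shortens the route through minimal hypersurfaces. The oriented Schoen--Yau theorem says that a closed oriented manifold $Y^{n+1}$ is not PSC if some product of $n$ classes in $H^1(Y;\ZZ)$ is nonzero; see \cite{SY79} for $n+1\le7$, \cite{JS} for $n+1=8$, and \cite[Theorem 1.3]{SY22} in general. If $f\colon M\to\TT^n$ has odd degree, the generators of $H^1(\TT^n;\ZZ)$ pull back under $f\circ p$ to such classes, because their product is nonzero mod $2$. This theorem can therefore replace Proposition \ref{prop.spin}, and the hypothesis $w_2=w_1^2$ is then unnecessary. In this way \cite[Corollary 3.4]{LZ} follows from the oriented case in one dimension more. The proof of Theorem \ref{theo.main} above does not use this remark.
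\end{rema}

\end{document}
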